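\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\let\phi=\varphi

\begin{document}

\title{Growth of valuation semigroups under Henselization and completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian local domain and let $\nu$ be a valuation of its quotient field which dominates $R$. The values of the nonzero elements of $R$ form a semigroup
$$
S^R(\nu)=\nu(R\setminus\{0\}).
$$
When $\nu$ is extended to the Henselization of $R$, or to a quotient of its completion, new values may appear. Questions 1.1 and 1.3 of \cite{C} ask whether blowing up can prevent this, and can even prevent any change in the associated graded ring along $\nu$. For semigroups, the problem is the following.

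\begin{Question}\label{Question}
Is $R$ birationally dominated by a regular local ring $R'$, itself dominated by $\nu$, such that $\nu$ extends without change of semigroup to the Henselization of $R'$, or to a quotient of the completion of $R'$?
\end{Question}

For valuations of rank 1 which admit local uniformization the answer is yes \cite[Lemma 1.2]{C}. In any rank, the value \emph{group} is unchanged by Henselization (\cite{GAST}, \cite[Theorem 1]{FT}). Nevertheless, Cutkosky showed that the answer is no in general.

\begin{Theorem}[{\cite[Theorems 1.5 and 1.6]{C}}]\label{TheoremA}
Let $k$ be an algebraically closed field, let $K=k(t,x,y)$ be a rational function field in three variables and let $T_0=k[t,x,y]_{(t,x,y)}$. There is a valuation $\phi$ of $K$, dominating $T_0$ and with residue field $k$, such that the following hold for every regular local ring $T$ of $K$ which dominates $T_0$ and is dominated by $\phi$.
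\begin{enumerate}
\item[1)] If $\phi^h$ is an extension of $\phi$ dominating the Henselization $T^h$, then $S^{T^h}(\phi^h)\ne S^T(\phi)$.
\item[2)] If $p$ is a prime ideal of the completion $\hat T$ with $p\cap T=(0)$, and $\hat\phi$ is an extension of $\phi$ dominating $\hat T/p$, then $S^{\hat T/p}(\hat\phi)\ne S^T(\phi)$.
\end{enumerate}
\end{Theorem}

The proof in \cite{C} builds a generating sequence with the algorithm of \cite{CV} and follows it through an infinite sequence of quadratic transforms, in order to exhibit a new value at each stage. We give a short proof which counts values instead. It uses neither generating sequences nor quadratic transforms. It also gives a stronger statement, in which $T$ may be singular and the Henselian ring need not contain $T$.

\begin{Theorem}\label{TheoremB}
Let $k$, $K$ and $T_0$ be as above. There is a valuation $\phi$ of $K$, dominating $T_0$ and with residue field $k$, which has the following property. Let $U$ be a Henselian local domain dominating $T_0$, and let $\psi$ be an extension of $\phi$ dominating $U$. Then
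$$
S^U(\psi)\not\subset S^T(\phi)
$$
for every Noetherian local ring $T$ of $K$ which dominates $T_0$ and is dominated by $\phi$.
\end{Theorem}

In Section \ref{SecVal} we define $\phi$, together with a rank 1 valuation $\nu$ with which it is composite, by a single explicit series. In Section \ref{SecCount} we count the values of $\nu$ which are at most $D$. On any $T$ there are $o(D^2)$ of them, because the residue field of $\nu$ is infinite over $k(t)$. After roots of $1+t$ are adjoined there are at least $D^2/2$. Since $U$ contains these roots, the theorems follow (Section \ref{SecProof}).

The design of the example is due to Cutkosky \cite{C}: one composes a $t$-adic valuation with a rank 1 valuation whose residue field contains roots of $1+t$ of infinitely many prime orders, and uses the presence of these roots in the Henselization. The construction of valuations from generalized power series goes back to \cite{MS} and \cite[Chapter VI, \S 15]{ZS}. Lemma \ref{LemmaRes} is an explicit form of the argument by Krasner's lemma that Kuhlmann uses in \cite{Ku} to obtain infinite residue field extensions. Bounding the number of values by a Hilbert--Samuel function comes from \cite{C0} and \cite{CDK}, and the quadratic growth rate on regular local rings of dimension two is studied in \cite{CDK} and \cite[Corollary 1.3]{CV}. Sorting values by the dimension of their graded pieces, to account for a residue field extension, is a device of \cite{C2}. None of the results of these papers is needed below.

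\section{Notation}

We write $m_A$ for the maximal ideal of a local ring $A$. We call $A$ a local ring of a field $K$ if it is a domain with quotient field $K$. A local ring $A'$ dominates $A$ if $A\subset A'$ and $m_A\subset m_{A'}$, and a valuation dominates $A$ if its valuation ring does. An extension of a valuation dominating a local domain $U$ is understood to be a valuation of the quotient field of $U$. The original value group is regarded as a subgroup of the value group of the extension.

We will use the following textbook facts.
\begin{enumerate}
\item[(a)] If $A$ is a Noetherian local ring of dimension $d$, then $A/m_A^n$ has length $O(n^d)$. If $A$ is moreover a domain containing a field $F$, then $d\le {\rm trdeg}_FA$ \cite[Theorems 13.4 and 15.5]{M}.
\item[(b)] A system of parameters of a Noetherian local ring $A$ is analytically independent: a homogeneous polynomial over $A$ which vanishes on it has all of its coefficients in $m_A$ \cite[Theorem 14.5]{M}.
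\item[(c)] If $L/K$ is a normal algebraic extension, then two valuation rings of $L$ with the same intersection with $K$ are conjugate under a $K$-automorphism of $L$ \cite[Theorem 3.2.15]{EP}.
\end{enumerate}

\section{Construction of the valuation}\label{SecVal}

Let $k$ be an algebraically closed field. Let $H$ be the field of Hahn series $\sum_{\gamma\in\QQ}a_\gamma x^\gamma$, with coefficients $a_\gamma\in k((t))$ and well ordered support. If $0\ne h\in H$ has leading term (term of least exponent) $ax^\gamma$, put
$$
\nu(h)=\gamma\in\QQ,\qquad \phi(h)=(\gamma,{\rm ord}_t\,a)\in(\QQ\times\ZZ)_{\rm lex}.
$$
These are valuations of $H$, with residue fields $k((t))$ and $k$ respectively. We use the same letters for their restrictions to subfields.

Let $p_1<p_2<\cdots$ be the primes different from the characteristic of $k$. By Hensel's lemma there are $c_n\in k[[t]]$ with $c_n^{p_n^2}=1+t$. Define
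$$
e_n=1-\frac1{p_n},\qquad z_n=c_nx^{e_n},\qquad y=\sum_{n\ge1}z_n\in H.
$$
Put $s_n=\sum_{i<n}z_i$, so that $y-s_n$ has leading term $z_n$.

\begin{Lemma}\label{LemmaDeg}
If $f\in k((t))[X,Y]$ is nonzero, then $f(x,y)\ne0$ and
$$
0\le\nu(f(x,y))\le\deg f.
$$
\end{Lemma}

\begin{proof}
Let $d$ be the degree of $f$ in $Y$, and choose $n$ with $p_n>d$. Expanding about $Y=s_n$ gives
$$
f(x,y)=\sum_{j=0}^d b_j(y-s_n)^j,\qquad b_j\in k((t))[x,s_n].
$$
Here $b_d$ is the coefficient of $Y^d$ in $f(x,Y)$. It is a nonzero polynomial in $x$ of degree at most $\deg f-d$. Every nonzero $b_j$ has value in $\frac1{p_1\cdots p_{n-1}}\ZZ$, and $\nu(y-s_n)=e_n$ has order $p_n>d$ modulo this group. The nonzero summands therefore have distinct values. Hence $f(x,y)\ne0$ and
$$
\nu(f(x,y))\le\nu(b_d)+de_n\le\deg f.
$$
The lower bound holds because $\nu(x)$ and $\nu(y)$ are positive.
\end{proof}

In particular, $t,x,y$ are algebraically independent over $k$. Set
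$$
F=k(t),\qquad K=k(t,x,y)\subset H,\qquad T_0=k[t,x,y]_{(t,x,y)}.
$$
The valuation $\phi$ is trivial on $k$ and positive on $t,x,y$, so it dominates $T_0$. Its residue field on $K$ is $k$, since this is so on $H$.

\begin{Lemma}\label{LemmaRes}
The residue field of $\nu$ on $K$ has infinite degree over $F$.
\end{Lemma}

\begin{proof}
Fix $n$, and let $Q$ be the minimal polynomial of $s_n$ over $F(x)$. We have $z_i^{p_i^2}\in F(x)$, and $k$ contains a primitive $p_i^2$-th root of unity. Thus $F(x,z_1,\ldots,z_{n-1})$ is Galois over $F(x)$, and the roots of $Q$ are simple and have the form $\sigma=\sum_{i<n}\zeta_iz_i$ with $\zeta_i\in k$. If $\sigma\ne s_n$, then some $\zeta_i\ne1$, and so $\nu(y-\sigma)<e_n=\nu(y-s_n)$. Consequently, in
$$
g=\frac{Q'(y)}{Q(y)}=\sum_{Q(\sigma)=0}\frac1{y-\sigma},
$$
the summand with $\sigma=s_n$ has strictly smaller value than all the others. So $g$ is an element of $K$ with leading term $z_n^{-1}$, and $x^{1-p_n}g^{-p_n}\in K$ has value $0$ and residue $c_n^{p_n}$. This residue is a root of $Z^{p_n}-(1+t)$, which is irreducible over $F$ by Eisenstein's criterion. The lemma follows since the $p_n$ are unbounded.
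\end{proof}

\section{Growth of the valuation semigroups}\label{SecCount}

For a subring $R$ of $H$ and $D\in\NN$, let $N_R(D)$ be the number of elements of $\nu(R\setminus\{0\})\cap[0,D]$. Let
$$
B=k[t,x,y,c_1,c_2,\ldots]\subset H.
$$

\begin{Proposition}\label{PropLower}
For all $D\in\NN$ we have $N_B(D)\ge\binom{D+2}{2}$.
\end{Proposition}

\begin{proof}
Let $E=k(t,c_1,c_2,\ldots)$, and let $W$ be the $E$-span of the $x^ay^b$ with $a,b\in\NN$ and $a+b\le D$. By Lemma \ref{LemmaDeg}, $\dim_EW=\binom{D+2}{2}$, and the set $\Gamma=\nu(W\setminus\{0\})$ lies in $[0,D]$. The elements of $W$ are series with coefficients in $E$. Taking their coefficients at the exponents in $\Gamma$ is an injective $E$-linear map $W\to E^\Gamma$, so $|\Gamma|\ge\dim_EW$. Finally, any element of $W$ can be multiplied into $B$ by a nonzero element of $E$, which does not change its value under $\nu$. Thus $\Gamma\subset\nu(B\setminus\{0\})$.
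\end{proof}

\begin{Proposition}\label{PropUpper}
Let $T$ be a Noetherian local ring of $K$ which dominates $T_0$ and is dominated by $\phi$. Then $\lim_{D\to\infty}N_T(D)/D^2=0$.
\end{Proposition}

\begin{proof}
Since $\phi$ is nonnegative on $T$, so is $\nu$. Let $A$ be the localization of $T$ at the prime ideal $\{f\in T\mid\nu(f)>0\}$, and let $\kappa=A/m_A$. Then $\nu$ dominates $A$, $N_A=N_T$ and $F\subset A$. By (a), $d=\dim A\le2$. Put
$$
\mathcal P_\gamma=\{f\in A\mid\nu(f)\ge\gamma\},\qquad
\mathcal P_\gamma^+=\{f\in A\mid\nu(f)>\gamma\},
$$
and let $\ell(\gamma)$ be the length of $A/\mathcal P_\gamma^+$. As $m_A$ is finitely generated, it lies in $\mathcal P_\delta$ for some $\delta>0$. Then $m_A^n\subset\mathcal P_\gamma^+$ whenever $n\delta>\gamma$, so $\ell(\gamma)=O(\gamma^d)$ by (a). Filtering $A/\mathcal P_\gamma^+$ by values, we have
\begin{equation}\label{eqLength}
\ell(\gamma)=\sum_{\beta\le\gamma}\dim_\kappa\mathcal P_\beta/\mathcal P_\beta^+.
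\end{equation}
In particular $N_A(D)\le\ell(D)$, which proves the proposition if $d\le1$. Assume from now on that $d=2$.

We first check that $[\kappa:F]<\infty$. Let $v,w$ be a system of parameters of $A$, and let $u_1,\ldots,u_r\in A$ have residues linearly independent over $F$. A nontrivial $F$-linear relation among the products $u_iv^aw^b$ would read $\sum g_{ab}v^aw^b=0$, where each $g_{ab}$ is zero or a unit of $A$, and not all are zero. Let $n$ be the least $a+b$ with $g_{ab}\ne0$. The terms of higher degree lie in $m_A(v,w)^n$, so they can be absorbed into the terms of degree $n$ without changing the coefficients modulo $m_A$. This contradicts (b). Hence the products are linearly independent over $F$. It follows that $v,w$ are algebraically independent over $F$ and that $r\le[K:F(v,w)]<\infty$, as required.

By Lemma \ref{LemmaRes}, the residue field of $\nu$ on $K$ therefore has infinite degree over $\kappa$. Given any $r\ge1$, choose $h_1,\ldots,h_r\in K$ of value $0$ whose residues are linearly independent over $\kappa$, and choose $0\ne g\in A$ with all $gh_i\in A$. For any nonzero $f\in A$, the classes of $fgh_1,\ldots,fgh_r$ in $\mathcal P_\beta/\mathcal P_\beta^+$, where $\beta=\nu(f)+\nu(g)$, are linearly independent over $\kappa$, as one sees on dividing by $fg$. So (\ref{eqLength}) gives
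$$
rN_A(D)\le\ell(D+\nu(g))
$$
for all $D$. Thus $\limsup_{D\to\infty} N_A(D)/D^2\le C/r$, where $C=\limsup_{\gamma\to\infty}\ell(\gamma)/\gamma^2$ is finite and independent of $r$. Now let $r\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{TheoremA} and \ref{TheoremB}}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
Take the valuation $\phi$ of Section \ref{SecVal}, and let $U$, $\psi$ and $T$ be as in the statement. The quotient field $L=K(c_1,c_2,\ldots)$ of $B$ is the splitting field over $K$ of the polynomials $Z^{p_n^2}-(1+t)$, $n\ge1$. Modulo $m_U$ these become $Z^{p_n^2}-1$, which split into distinct linear factors over $k$. Since $U$ is Henselian, the polynomials split over $U$. So $L$ has a $K$-embedding $\iota$ into the quotient field of $U$, and every such embedding maps $B$ into $U$. By (c), after composing $\iota$ with a $K$-automorphism of $L$, we may assume that $\psi\circ\iota$ and $\phi$ have the same valuation ring in $L$.

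Suppose that $S^U(\psi)\subset S^T(\phi)$. For each nonzero $b\in B$ there is then a nonzero $f\in T$ with $\psi(\iota(b/f))=0$. Hence $\phi(b/f)=0$, and so $\nu(b)=\nu(f)$. Therefore $N_B(D)\le N_T(D)$ for all $D$, contradicting Propositions \ref{PropLower} and \ref{PropUpper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}]
The Henselization $T^h$ of the regular local ring $T$ is regular, so it is a Henselian local domain dominating $T$. The local domain $\hat T/p$ is complete, hence Henselian, and it dominates $T$ because $p\cap T=(0)$. Apply Theorem \ref{TheoremB} with $U=T^h$ and with $U=\hat T/p$.
\end{proof}

\end{document}
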